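# Sachdev-Ye-Kitaev Fermions in a Quantum Glass: Universal Friction and the Limit of Glass Stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the zero-temperature saddle point equations of Sachdev-Ye-Kitaev (SYK) fermions whose couplings are modulated by a quantum spherical 3-spin glass. The results hold at arbitrary fermion-boson coupling $V$ and use no scaling ansatz. We prove that in every glassy solution the fermions generate an Ohmic friction $1/(4q_{\rm EA})$, however small $V>0$ is. The bosonic correlator therefore decays as $\tau^{-2}$ in the thermodynamic glass and as $\tau^{-3/2}$ in the marginal glass, with amplitudes given in closed form. The coupling enhances glass order, but its effect is bounded: above a quantum fluctuation strength that does not depend on $V$, no glass exists. In every paramagnetic solution the fermionic Green's function tends to a nonzero plateau, which scales as $V^{-1/2}$ at strong coupling in the quantum paramagnet. The main tool is a pair of sum rules for the Dyson equations.

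## I. Introduction

The SYK model is a solvable non-Fermi liquid whose Green's function decays as $\tau^{-1/2}$ [2,3]. The quantum spherical $p$-spin model is a solvable glass, with metastable states ranging from gapped equilibrium states to gapless threshold states [4,5].

Bera, Kurchan and Schirò [1] combined the two by letting the glassy coordinates set the SYK couplings. Solving the large-$N$ equations numerically, they found three effects:

- the coupling $V$ favors the glass;
- inside the glass, the decay of the bosonic correlator gives way to a slowly varying profile;
- in the quantum paramagnet, the fermions develop a plateau, which they estimated to order $V^2$.

This leaves several questions. What law governs the slow bosonic decay? Can a large enough $V$ stabilize the glass against any amount of quantum fluctuation? Does the plateau survive at strong coupling, where the perturbative estimate turns negative?

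We answer these questions at $T=0$. The slow decay is a power law whose amplitude depends on $V$ only through the Edwards–Anderson parameter. The glass is enhanced, but it is confined to $\Gamma\lesssim J$ uniformly in $V$, where $\Gamma$ measures quantum fluctuations and $J$ is the glass coupling. The plateau survives at every $V$.

The closest earlier work on the glassy side is Ref. [6], which couples the $p$-spin model to an *external* oscillator bath. It finds numerically that the bath favors the glass, and it derives an $|\omega|^{1/2}$ spectrum for the marginal state with Ohmic damping. That exponent is also known from metallic spin glasses [7]. Here the bath is generated self-consistently, and its strength is fixed by the equations. The cancellation of the coupling from an infrared self-energy is familiar from the conformal solutions of Yukawa-SYK models [8]. The finite-temperature equations of the pure SYK model have recently been derived rigorously [9], but we do not need that result.

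Section II sets out the equations and the sum rules. Section III treats the glass and Sec. IV the paramagnet. Section V discusses the scope of the results. The longer proofs are in the Appendices.

## II. Model

### A. Zero-temperature saddle point equations

The model of Ref. [1] has $N$ Majorana fermions $\chi_m$ and $N$ bosons with $\sum_i s_i^2=N$:

$$
\mathcal H=\sum_i\frac{\pi_i^2}{2M}+\sum J_{ijk}s_is_js_k+\sum V^{mnpq}_{ijkl}\chi_m\chi_n\chi_p\chi_q\,s_is_js_ks_l. \tag{1}
$$

The couplings are Gaussian, with scales $J>0$ and $V$. We set $\Gamma=1/M$, so the dimensionless parameter of Ref. [1] is our $\Gamma/J$.

As in Ref. [1], the fermionic Green's function $G$ is replica diagonal, and the bosonic one has at most one step of replica symmetry breaking. Write its diagonal part as $Q(\tau)=q+R(\tau)$, with $q=q_{\rm EA}$ and $R(\infty)=0$. For a function $H$ on $\tau>0$ define

$$
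\hat H(\omega)=2\!\int_0^\infty\!\!\cos\omega\tau\,H\,d\tau,\qquad
\tilde H(\omega)=2\!\int_0^\infty\!\!\sin\omega\tau\,H\,d\tau,\qquad
\Phi[H]=2\!\int_0^\infty\!\!(1-\cos\omega\tau)H\,d\tau. \tag{2}
$$

At $T=0$ the saddle point equations of Ref. [1] are $Q(0)=1$ and

$$
1/\tilde G=\omega+\tilde\Sigma,\qquad \Sigma=V^2Q^4G^3, \tag{3}
$$

$$
1/\hat R=1/\kappa+\omega^2/\Gamma+\Phi[\Pi],\qquad \Pi=\Pi_J+\Pi_f, \tag{4}
$$

$$
\Pi_J=3J^2qR+\tfrac32J^2R^2,\qquad \Pi_f=V^2Q^3G^4. \tag{5}
$$

The static susceptibility $\kappa=\hat R(0)$ replaces the Lagrange multiplier of the spherical constraint. A *paramagnet* has $q=0$, and we allow $\kappa=\infty$. In a *glass*, $q>0$ and the off-diagonal equation reads

$$
3J^2q\kappa^2=\lambda\equiv\frac{2}{1+x},\qquad x=\frac{\beta m\,q}{\kappa}. \tag{6}
$$

Here $m$ is the breakpoint, and $\beta m$ stays finite as $T\to0$. The parameter $\lambda\in(0,1]$ labels the states. The marginal glass has $\lambda=1$. The thermodynamic glass has $x=1.81696$, that is $\lambda=\lambda_{\rm eq}\simeq0.710$ [1,4].

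By a *solution* we mean one with positive spectral weights and integrable $\Pi$. Thus $G$ and $R$ are completely monotone (CM): each has the form $H(\tau)=\int e^{-\epsilon\tau}\rho(d\epsilon)$ with a finite measure $\rho\ge0$. Products of CM functions are CM, and

$$
\hat H=\int\frac{2\epsilon\,\rho(d\epsilon)}{\omega^2+\epsilon^2},\qquad
\tilde H=\int\frac{2\omega\,\rho(d\epsilon)}{\omega^2+\epsilon^2}.
$$

The second formula defines $\tilde H$ when $H$ does not decay.

### B. Bounds independent of the coupling

Throughout, $\lesssim$ denotes an inequality up to an absolute constant, independent of $V,J,\Gamma,\lambda$ and of the solution.

Using $e^{-y}\le(1+y^2)^{-1}$ and $1-e^{-y}\ge y/(1+y)$ under the spectral integral, every CM function satisfies

$$
H(1/\omega)\le\tfrac12\omega\tilde H(\omega),\qquad
\hat H(\omega)\le\frac{H(0)}{\omega},\qquad
\hat H(\omega),\ \tilde H(\omega)\le3\int_0^{1/\omega}\!H\,d\tau. \tag{7}
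$$

Since $\tilde\Sigma\tilde G\le1$, the first inequality gives

$$
F(\tau)\equiv\Sigma G=\Pi_fQ=V^2Q^4G^4\le\frac1{4\tau^2}. \tag{8}
$$

For the bosons we have

$$
Q\ge1-\frac{\Gamma\tau}2,\qquad R\le\frac{\kappa}{2\tau},\qquad R\lesssim(J\tau)^{-2/3}. \tag{9}
$$

The first bound follows from convexity and $-R'(0)=\lim_{\omega\to\infty}\omega^2\hat R/2\le\Gamma/2$. The second follows from monotonicity. For the third, at $\omega=1/\tau$ we have $-R'(\tau)\le\omega^2\hat R/2$ and $\Phi[\Pi]\gtrsim\tau\Pi(\tau)$. Then $\hat R\,\Phi[\Pi]\le1$ gives $-J^2R^2R'\lesssim\tau^{-3}$, which we integrate from $\tau$ to $\infty$.

Equations (8) and (9) also give

$$
G(\tau)\lesssim(V\tau)^{-1/2}\qquad(\tau\le1/\Gamma). \tag{10}
$$

### C. Sum rules

Take a frequency window $[a,b]$ and put $L=\ln(b/a)$. Define the mean exponents $\alpha_f,\alpha_b$ and a weight $w$ by

$$
\frac{\tilde G(a)}{\tilde G(b)}=e^{\alpha_fL},\qquad
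\frac{\hat R(a)}{\hat R(b)}=e^{\alpha_bL},\qquad
w(\tau)=\frac{1-e^{-a\tau}}a-\frac{1-e^{-b\tau}}b. \tag{11}
$$

The weight obeys $0\le w\le1/a$ and $w\ge\tau-a\tau^2/2-1/b$.

**Lemma 1.** *There is an absolute constant $C_0$ such that, for every solution and every window,*

$$
\int_0^\infty\! w\,\Sigma G\,d\tau\le L\,E(\alpha_f)+C_0,\qquad
E(\alpha)=\frac{\alpha}{2\pi}\cot\frac{\pi\alpha}2\le\frac1{\pi^2}-\frac{\alpha^2}{12}, \tag{12}
$$

$$
\int_0^\infty\! w\,\Pi R\,d\tau\ge L\,\frac{\alpha_b^2}4-C_0-\frac b{2\Gamma}. \tag{13}
$$

The proof is in Appendix A. It expresses both integrals through a Sobolev $H^{1/2}$ form, the same form that appears in Szegő's strong limit theorem. No power-law behavior inside the window is assumed.

## III. Coupled model: the spin-glass phase

### A. Enhancement of glass order

To compare with $V=0$ we must specify a branch of decoupled solutions. Consider the *fixed-overlap problem*: Eq. (4) at $V=0$, with $q$ given, $R(0)=1-q$, and $\kappa<\infty$ free. If this problem has a solution, it has a pointwise least one, obtained by iterating the equation from $\Pi=0$ (Appendix B). We call a decoupled glass *primary* if it is this least solution at its own value of $q$.

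**Theorem 1.** *Fix $\lambda\in(0,1]$.*

*(a) Suppose the decoupled model has a primary glass with overlap $q_0$ at $\Gamma_0$. For every $V>0$ there is an $\varepsilon>0$ such that the coupled model has a glass with $q>q_0$ for all $\Gamma<\Gamma_0+\varepsilon$.*

*(b) For every $V\ge0$ and $q_0\in(0,1)$, a glass with $q\ge q_0$ exists whenever*

$$
\frac\Gamma J\le\frac{4\sqrt{3q_0/\lambda}\,(1-q_0)^2}{1-\lambda/4}. \tag{14}
$$

*(c) For $\lambda=\lambda_{\rm eq}$ and $\Gamma\le2.5J$, the decoupled model has a glass with $q\ge1/3$, and every such glass is primary.*

The proof is in Appendix B. By Eq. (6), $\beta m\propto q^{-3/2}$ at fixed $\lambda$. Part (a) therefore establishes both trends seen numerically in Ref. [1]: $q_{\rm EA}$ rises and the breakpoint falls. It also shows that the coupled glass persists beyond $\Gamma_0$ even if the decoupled one ends there.

Taking $q_0=1/5$ in Eq. (14), the thermodynamic glass solution exists at every $V$ for $\Gamma\le2.86J$, and the marginal one for $\Gamma\le2.64J$.

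### B. The enhancement is bounded

Frozen bosons let the fermions gain an energy proportional to $V$. One might therefore expect the glass to reach arbitrarily large $\Gamma$ as $V\to\infty$. This does not happen.

**Theorem 2.** *There is an absolute constant $C$ such that every solution, at every $V$, satisfies*

$$
\Gamma\le C\,(J+1/\kappa). \tag{15}
$$

*In particular, no glass exists for $\Gamma>C\,(1+\sqrt{3/\lambda}\,)J$.*

The idea is as follows. If Eq. (15) failed, there would be a long frequency window in which the fermions alone control the bosons. This would require $\alpha_b+\alpha_f=3/2$, while the sum rules allow at most $4/\pi$.

*Proof.* Put $\mu=J+1/\kappa$, $\tau=1/\omega$, and $y=F^{1/4}=V^{1/2}QG$. By Eq. (8), $y(t)\lesssim t^{-1/2}$.

*Step 1: the window.* Equations (6) and (9) give

$$
\int_0^\infty\Pi_J\,dt\le\frac1{2\kappa}+\frac32J^2\int_0^\infty R^2\,dt\lesssim\mu .
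$$

Since $\hat R\le1/\omega$, it follows that $\hat R\,(1/\kappa+\omega^2/\Gamma+\Phi[\Pi_J])\lesssim\mu/\omega+\omega/\Gamma$. By Eq. (4), there is an absolute constant $K\ge2$ such that

$$
\hat R\,\Phi[\Pi_f]\ge\tfrac12\qquad\text{for }K\mu\le\omega\le\Gamma/K. \tag{16}
$$

If this window is empty, Eq. (15) holds. Assume from now on that it is not empty.

*Step 2: a bound on the friction.* Because $G$ and $Q$ decrease,

$$
Q(t)\Pi_f(t')\le
\begin{cases}y(t)\,y(t')^3,&t'\ge t,\\ y(t')^4,&t'\le t.\end{cases}
$$

Integrate over $t'$ against $\min(1,\omega^2t'^2)$ and use $y^3\lesssim t'^{-3/2}$. For $t\le\tau$ this gives

$$
Q(t)\,\Phi[\Pi_f](\omega)\lesssim\omega^{1/2}y(t)+\omega^{3/2}\int_0^\tau y\,dt'. \tag{17}
$$

At $t=\tau$ the right side is $\lesssim\omega$. With Eq. (16), we obtain $Q(\tau)\lesssim\omega\hat R(\omega)$ in the window.

*Step 3: the sum rules.* Apply Lemma 1 with $a=\omega$ and $b=\Gamma$. We have $\Pi R\le\Pi_J+\Sigma G$ and $\int w\Pi_J\lesssim\mu/a\le1$. Hence

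$$
\frac{\alpha_b^2}4+\frac{\alpha_f^2}{12}\le\frac1{\pi^2}+\frac{\rm const}L .
$$

The Cauchy–Schwarz inequality then gives $\alpha_b+\alpha_f\le4/\pi+{\rm const}/L$, that is,

$$
\hat R(\omega)\tilde G(\omega)\lesssim(\Gamma/\omega)^{4/\pi}\,\hat R(\Gamma)\tilde G(\Gamma).
$$

Equations (7) and (10) give $\hat R(\Gamma)\le1/\Gamma$ and $\tilde G(\Gamma)\lesssim(V\Gamma)^{-1/2}$. Using Step 2 and $G(\tau)\le\omega\tilde G/2$,

$$
y(\tau)\lesssim V^{1/2}\omega^2\hat R\tilde G\lesssim\tau^{-1/2}(\Gamma\tau)^{-\delta},\qquad
\delta=\frac32-\frac4\pi\in\Big(0,\frac12\Big). \tag{18}
$$

For $\tau<K/\Gamma$ the final bound in Eq. (18) follows directly from Eq. (8). It therefore holds for all $\tau\le1/(K\mu)$.

*Step 4: conclusion.* Take $\omega=K\mu$ and integrate Eq. (17) over $t\in[0,\tau]$. By Eq. (7), $\hat R\le3\int_0^\tau Q\,dt$. Equations (16) and (18) then give

$$
\tfrac12\le\hat R\,\Phi[\Pi_f]\lesssim\omega^{1/2}\int_0^\tau y\,dt\lesssim(\mu/\Gamma)^\delta .
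$$

This proves Eq. (15). In a glass, $1/\kappa=J\sqrt{3q/\lambda}\le J\sqrt{3/\lambda}$, which gives the last statement. ∎

### C. Green's functions in the thermodynamic and marginal glass

**Theorem 3.** *For every glass solution with $V>0$, as $\tau\to\infty$ and $\omega\to0^+$,*

$$
G(\tau)\sim\frac{(4\pi)^{-1/4}}{\sqrt{Vq^2\tau}},\qquad
\Phi[\Pi_f](\omega)\sim\frac{\omega}{4q}, \tag{19}
$$

$$
R(\tau)\sim\frac{\lambda}{12\pi(1-\lambda)}\,\frac1{(Jq\tau)^2}\qquad(\lambda<1), \tag{20}
$$

$$
R(\tau)\sim\frac{3^{-3/4}}{4\sqrt{2\pi}}\,\frac{q^{-5/4}}{(J\tau)^{3/2}}\qquad(\lambda=1). \tag{21}
$$

*Proof.* The tail of $G$ has the conformal SYK form [3] with coupling $Vq^2$. Appendix C proves it for the present time-dependent coupling. It implies $\Pi_f\sim1/(4\pi q\tau^2)$. Since $\Phi[\tau^{-2}]=\pi\omega$, the friction in Eq. (19) follows by dominated convergence, using Eq. (8).

Put $u=\hat R/\kappa$. The linear term of $\Pi_J$ contributes $\lambda(1-u)/\kappa$ to $\Phi[\Pi]$. Equation (4) thus becomes

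$$
\frac{(1-u)(1-\lambda u)}u=\kappa\Psi,\qquad
\Psi=\frac{\omega^2}\Gamma+\Phi\big[\tfrac32J^2R^2+\Pi_f\big]. \tag{22}
$$

As $R$ is monotone and integrable, $\tau R\to0$. So $\Phi[R^2]=o(\omega)$ and $\Psi\sim\omega/4q$. Since $u\to1$,

$$
\Phi[R]=\kappa(1-u)\sim
\begin{cases}\kappa^2\omega/[4q(1-\lambda)],&\lambda<1,\\ \kappa^{3/2}\sqrt{\omega/4q},&\lambda=1.\end{cases}
$$

We now use Pitman's Tauberian theorem and the monotone density theorem (Ref. [10], Theorems 8.1.10 and 1.7.2). For $R\ge0$ decreasing and integrable and $0<s<2$, they state that $\Phi[R]\sim c\,\Phi[\tau^{-1-s}]$ as $\omega\to0$ implies $R\sim c\,\tau^{-1-s}$ as $\tau\to\infty$. With $\Phi[\tau^{-2}]=\pi\omega$, $\Phi[\tau^{-3/2}]=2\sqrt{2\pi\omega}$ and Eq. (6), we obtain Eqs. (20) and (21). ∎

In the thermodynamic glass, $R\simeq0.0649/(Jq\tau)^2$. Any $V>0$ thus closes the gap of the decoupled glass. The amplitude contains no explicit factor of $V$, because weaker coupling is compensated exactly by a larger $G^4$. This explains why Ref. [1] sees the effect already at moderate coupling.

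The thermodynamic and marginal glasses look similar in the finite-temperature data of Ref. [1]. At $T=0$ they are separated by their exponents, $2$ and $3/2$.

## IV. Coupled model: paramagnetic phase

**Theorem 4.** *(a) Every paramagnetic solution has a fermionic plateau:*

$$
G(\infty)=\frac Z2,\qquad Z=\Big[1+2V^2\int_0^\infty\tau\,Q^4G^3\,d\tau\Big]^{-1}>0. \tag{23}
$$

*If $\kappa<\infty$, then $Q$ decays exponentially.*

*(b) Let $\Gamma\ge2CJ$, with $C$ as in Theorem 2. A paramagnetic solution exists for every $V$. Every such solution has $\kappa\le2C/\Gamma$ and*

$$
\min\big(1,\sqrt{\Gamma/V}\big)\lesssim Z\lesssim\min\big(1,\sqrt{\Gamma/V}\big). \tag{24}
$$

*Proof.* The spectral representation gives $2G(\infty)=\lim_{\omega\to0}\omega\tilde G$ and $\lim_{\omega\to0}\tilde\Sigma/\omega=2\int\tau\Sigma\,d\tau$. This integral is finite, because $Q^4\lesssim(J\tau)^{-8/3}$ by Eq. (9). Equation (3) then yields Eq. (23).

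In (b), the bound on $\kappa$ follows from Eq. (15). Equation (10) gives $Z\le2G(1/\Gamma)\lesssim\sqrt{\Gamma/V}$, and clearly $Z\le1$.

For the lower bound, split the integral in Eq. (23) at $\tau=1/\Gamma$. Below this point use Eq. (10). Above it use $G\lesssim\sqrt{\Gamma/V}$ and $Q\le\kappa/2\tau\lesssim1/(\Gamma\tau)$. Each part contributes $\lesssim\sqrt{V/\Gamma}$ to $1/Z$.

Exponential decay and existence are proved in Appendix D. ∎

Inserting $Q=e^{-\Delta\tau}$ and $G=1/2$ in Eq. (23) and expanding recovers the estimate $Z\simeq1-V^2/64\Delta^2$ of Ref. [1]. Equation (24) extends it to all couplings.

## V. Conclusion and Discussion

At $T=0$ and $V>0$ the solutions fall into two classes. If $q>0$, the fermions are SYK-critical and the bosons have the power-law tails (20) or (21). If $q=0$, the fermions have a plateau. SYK criticality is therefore equivalent to glass order in this model.

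The fermions stabilize the glass by acting as a bath, but the friction they supply does not grow with $V$. By Theorems 1(b) and 2, the largest $\Gamma$ at which a glass of given $\lambda$ exists lies between two multiples of $J$ that do not depend on $V$.

These statements concern the zero-temperature saddle point equations within the replica ansatz of Ref. [1], which we have not derived rigorously. We do not prove uniqueness, and Theorems 2–4 apply to all solutions. Theorem 1(a) is restricted to primary decoupled solutions, a property verified here only in the range of Theorem 1(c). We have not evaluated the constant $C$, nor compared free energies. Theorem 2 nevertheless bounds the first-order transition, since the glass must exist where it dominates.

At small $T>0$, conformal scaling suggests that Eq. (20) becomes $R\propto(\pi T/\sin\pi T\tau)^2$. The flat region near $\tau=\beta/2$ seen in Ref. [1] would then have height proportional to $T^2$. We have not proved this extension.

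## Appendix A: Derivation of the sum rules

### 1. Dyson maps

A nonzero function is a complete Bernstein function if and only if its reciprocal is a Stieltjes function (Ref. [11], Theorem 7.3). For CM $\Sigma$ and integrable CM $\Pi$, both $\omega\tilde\Sigma$ and $\Phi[\Pi]$ are complete Bernstein functions of $\omega^2$. Hence the Dyson equations in (3) and (4) map such self-energies to CM functions $G$ and $R$, with $G(0)=1/2$. The bound $\Sigma G\le1/4\tau^2$ holds for any such pair.

We use pointwise convergence on $\tau>0$. For uniformly bounded CM functions this is vague convergence of the spectral measures on $[0,\infty)$. The CM functions with a given bound on $H(0)$ form a compact convex set. The kernel $2\omega/(\omega^2+\epsilon^2)$ is continuous and vanishes as $\epsilon\to\infty$, so the map $\Sigma\mapsto G$ is continuous.

### 2. Exact identities

We have $w(\tau)=\int_{\mathbb R}\nu(\Omega)(1-\cos\Omega\tau)\,d\Omega$, where

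$$
\nu(\Omega)=\frac1\pi\Big[\frac1{a^2+\Omega^2}-\frac1{b^2+\Omega^2}\Big],\qquad
\int_0^\infty\!\Omega\,\nu\,d\Omega=\frac L\pi,\qquad
\int_{\mathbb R}\Omega^2\nu\,d\Omega=b-a.
$$

The function $\nu$ is positive and decreasing in $|\Omega|$.

Let $H_1,H_2\in L^2$, and let $h_1,h_2$ be both their cosine or both their sine transforms, on the whole real line. With $\Delta h=h(\omega+\Omega)-h(\omega)$, Parseval's identity gives

$$
2\int_0^\infty(1-\cos\Omega\tau)H_1H_2\,d\tau=\frac1{4\pi}\int_{\mathbb R}\Delta h_1\,\Delta h_2\,d\omega. \tag{A1}
$$

Below, $\nu_\pm=\nu(\omega\pm\omega')$, $d_b=\ln|\hat R(\omega')/\hat R(\omega)|$ and $d_f=\ln|\tilde G(\omega')/\tilde G(\omega)|$. In Eq. (A1), $\omega'=\omega+\Omega$.

*Bosons.* Both $R$ and $\Pi$ are in $L^2$, by Eq. (9) and the integrability of $\Pi$. Equation (4) gives

$$
\Delta\hat R\,\Delta\hat\Pi=4\sinh^2(d_b/2)+\Delta\hat R\,\Delta(\omega^2)/\Gamma .
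$$

Shifting the integration variable, $\int\Delta\hat R\,\Delta(\omega^2)\,d\omega=-4\pi\Omega^2R(0)$. Integrating Eq. (A1) against $\nu$,

$$
\int_0^\infty\! w\,\Pi R\,d\tau=\frac1\pi\iint_{\omega,\omega'>0}(\nu_-+\nu_+)\sinh^2\frac{d_b}2-\frac{(b-a)R(0)}{2\Gamma}. \tag{A2}
$$

*Fermions.* First replace $\Sigma$ by $\Sigma_n=\Sigma e^{-\tau/n}+1/[n(1+\tau)]$, and $G$ by the corresponding Dyson solution $G_n$. Then $\tilde G_n$ is bounded above and below by multiples of $1/(1+\omega)$, and all the following integrals converge.

We have $\Delta\tilde\Sigma=\Delta(1/\tilde G)-\Omega$. The term $-\Omega$ drops out because $\int\Delta\tilde G\,d\omega=0$. When $\omega$ and $\omega'$ have the same sign, $\Delta\tilde G\,\Delta(1/\tilde G)=-4\sinh^2(d_f/2)$. On the interval of length $|\Omega|$ where their signs differ, this product is $4+4\sinh^2(d_f/2)$. Integrating against $\nu$ gives equality in

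$$
\int_0^\infty\! w\,\Sigma G\,d\tau+\frac1\pi\iint_{\omega,\omega'>0}(\nu_--\nu_+)\sinh^2\frac{d_f}2\le\frac L{\pi^2}. \tag{A3}
$$

Both integrands are nonnegative. By Fatou's lemma, the inequality survives the limit $n\to\infty$.

### 3. Restriction to the window

Put $\xi=\ln(\omega/\omega')$. The spectral representation shows that $\ln\tilde G$ and $\ln\hat R$ have slopes in $[-1,1]$ and $[-2,0]$ as functions of $\ln\omega$. Therefore

$$
\sinh^2\frac{d_f}2\le\frac{(\omega-\omega')^2}{4\omega\omega'},\qquad
\frac{d_b^2}4\le\xi^2\le\frac{(\omega-\omega')^2}{\omega\omega'}. \tag{A4}
$$

We need lower bounds on the two double integrals. Restrict both to $[a,b]^2$, and replace $\sinh^2(d_b/2)$ by the smaller quantity $d_b^2/4$. Next write

$$
\nu=\frac1{\pi\Omega^2}-\frac{a^2}{\pi\Omega^2(a^2+\Omega^2)}-\frac1{\pi(b^2+\Omega^2)} .
$$

The last two terms contribute only absolute constants. By Eq. (A4), the second contributes at most a multiple of

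$$
\iint_{\omega,\omega'>a}\frac{a^2\,d\omega\,d\omega'}{\omega\omega'[a^2+(\omega-\omega')^2]}\le\pi .
$$

The third contributes at most a multiple of $b^{-2}\iint_{[0,b]^2}\xi^2$ for bosons. For fermions the difference of its values at $\omega\mp\omega'$ is at most $4\omega\omega'/\pi b^4$, so it contributes at most a multiple of $b^{-4}\iint_{[0,b]^2}(\omega-\omega')^2$.

In the variable $v=\ln(\omega/a)$, the remaining integrals have the form

$$
I=\frac1{\pi^2}\iint_{[0,L]^2}h\big(\varphi(v)-\varphi(v')\big)\,k(v-v')\,dv\,dv',
$$

with the following ingredients:

- fermions: $\varphi=-\ln\tilde G$, $h(d)=\sinh^2(d/2)$, $k(\xi)=1/\sinh^2\xi$;
- bosons: $\varphi=-\ln\hat R$, $h(d)=d^2/4$, $k(\xi)=\cosh\xi/\sinh^2\xi$.

Let $\alpha$ be the mean slope of $\varphi$, and put $\psi(v)=\varphi(v)-\varphi(0)-\alpha v$. This function vanishes at $0$ and $L$ and has Lipschitz constant at most 2. Hence

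$$
\Big|\int_0^{L-\xi}[\psi(v+\xi)-\psi(v)]\,dv\Big|=\Big|\int_{L-\xi}^L\psi-\int_0^\xi\psi\Big|\le2\xi^2 .
$$

Bounding the convex function $h$ below by its tangent at $\alpha\xi$,

$$
\pi^2I\ge L\int_{\mathbb R}h(\alpha\xi)k\,d\xi-\int_{\mathbb R}\big[|\xi|\,h(\alpha\xi)+2\xi^2|h'(\alpha\xi)|\big]k\,d\xi .
$$

The last integral is bounded uniformly over the allowed values of $\alpha$. Finally,

$$
\int_{\mathbb R}\frac{\sinh^2(\alpha\xi/2)}{\sinh^2\xi}\,d\xi=1-\frac{\pi\alpha}2\cot\frac{\pi\alpha}2,\qquad
\int_{\mathbb R}\frac{\xi^2\cosh\xi}{\sinh^2\xi}\,d\xi=\pi^2 .
$$

Substitution in Eqs. (A2) and (A3), together with $z\cot z\le1-z^2/3$, proves Lemma 1. ∎

## Appendix B: Existence and enhancement of the glass

### 1. A comparison principle

**Lemma 2.** *Let $1/\hat R_i=1/\kappa_i+\omega^2/\Gamma_i+\Phi[\Pi_i]$ for $i=1,2$, with $\kappa_i<\infty$ and $\Pi_i$ CM and integrable. Suppose that $\Pi_2\ge\Pi_1$, $\Gamma_2\le\Gamma_1$ and $R_2(0)\ge R_1(0)$. Then $R_2\ge R_1$ for all $\tau$. If moreover $\Pi_2\ne\Pi_1$, then $\kappa_2>\kappa_1$.*

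*Proof.* We have $\hat R_2-\hat R_1=\hat R_1\hat R_2\,(c-U)$, where $c=1/\kappa_1-1/\kappa_2$ and

$$
U=\omega^2(1/\Gamma_2-1/\Gamma_1)+\Phi[\Pi_2-\Pi_1].
$$

Let $\langle\cdot\rangle$ denote the average over $\omega\in\mathbb R$ with density proportional to $\hat R_1\hat R_2$. Up to a positive constant,

$$
R_2(\tau)-R_1(\tau)=(c-\langle U\rangle)\langle\cos\omega\tau\rangle-{\rm Cov}(U,\cos\omega\tau).
$$

Setting $\tau=0$ shows that $c\ge\langle U\rangle$.

The density is CM in $\omega^2$, so $\omega$ is a centered Gaussian with a random variance $\sigma$. In particular $\langle\cos\omega\tau\rangle>0$. Given $\sigma$, the covariance of $\cos\omega t$ and $\cos\omega\tau$ is $e^{-\sigma(t^2+\tau^2)/2}(\cosh\sigma t\tau-1)\ge0$. Their conditional means both decrease with $\sigma$ and are therefore positively correlated. This gives the Griffiths-type inequality ${\rm Cov}(\cos\omega t,\cos\omega\tau)\ge0$.

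The function $U$ is a positive superposition of the functions $1-\cos\omega t$ and their rescaled limit $\omega^2$. So ${\rm Cov}(U,\cos\omega\tau)\le0$, and $R_2\ge R_1$.

If $\Pi_2\neq\Pi_1$ and $\kappa_2\le\kappa_1$, then $\hat R_2<\hat R_1$ for almost every $\omega$. This contradicts $R_2(0)\ge R_1(0)$. ∎

Now fix $q_0$ and $\Gamma_0$, and write $\Pi_J[R]$ for the expression (5) at $q=q_0$. Suppose that $R_*$ solves a Dyson equation of the form (4), with

$$
\kappa_*<\infty,\qquad\Gamma\le\Gamma_0,\qquad\Pi_*\ge\Pi_J[R_*],\qquad R_*(0)\ge1-q_0. \tag{B1}
$$

Start from $R_0=0$. Define $R_{n+1}$ by the Dyson equation with $\Gamma_0$ and $\Pi_J[R_n]$, choosing $\kappa_{n+1}\le\kappa_*$ so that $R_{n+1}(0)=1-q_0$. This is possible by continuity when $R_n\le R_*$: the value at $\tau=0$ is at least $R_*(0)$ for $\kappa=\kappa_*$, and it tends to zero with $\kappa$.

Lemma 2 gives $R_n\le R_{n+1}\le R_*$ by induction. By dominated convergence, the limit solves the fixed-overlap problem. It does not depend on $R_*$, so it is the least solution. If $\Pi_*\ne\Pi_J[R_*]$, Lemma 2 shows that its susceptibility is strictly smaller than $\kappa_*$.

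### 2. A fixed-point map

Let $\kappa(q)=\sqrt{\lambda/3J^2q}$. The relevant root of Eq. (22) is $u=u_\lambda(\kappa\Psi)$, where

$$
u_\lambda(z)=\int\frac{\varrho(dt)}{z+t},\qquad u_\lambda(0)=1,\qquad u_\lambda(z)\le\frac1{1+z}.
$$

Here $\varrho$ is the semicircle law on $[(1-\sqrt\lambda)^2,(1+\sqrt\lambda)^2]$. By Appendix A1, $u_\lambda(\kappa\Psi)$ is a Stieltjes function of $\omega^2$.

Consider triples $(q,R,G)$ with $R$ and $G$ CM and

$$
q\in[q_0,1],\qquad G(0)\le\tfrac12,\qquad R(0)\le\tfrac12\sqrt{\kappa(q_0)\Gamma},\qquad2\int_0^\infty R\,d\tau\le\kappa(q_0).
$$

They form a compact convex set. With $Q=q+R$, define a new triple in three steps:

1. $G^+$ is the Dyson solution for $\Sigma=V^2Q^4G^3$.
2. $\hat R^+=\kappa(q)\,u_\lambda(\kappa(q)\Psi)$, with $\Psi=\omega^2/\Gamma+\Phi[\frac32J^2R^2+V^2Q^3G^3G^+]$.
3. $q^+=\max\{q_0,\,1-R^+(0)\}$.

The bounds on $u_\lambda$ show that this map preserves the set. The argument of $\Phi$ is uniformly bounded, and it is uniformly $O(\tau^{-2})$ because $R\le\kappa(q_0)/2\tau$ and $V^2Q^3G^3G^+=\Sigma G^+/Q\le1/(4q_0\tau^2)$. Also $\hat R^+\le[1/\kappa(q_0)+\omega^2/\Gamma]^{-1}$. By dominated convergence, the map and the number $R^+(0)$ are continuous, jointly in the triple and in $\Gamma$.

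The Schauder–Tychonoff theorem gives a fixed point. It is either a glass solution with $q>q_0$, or it is *pinned*, meaning that $q=q_0$ and $R(0)\ge1-q_0$.

### 3. Proof of Theorem 1

*(a)* For $V>0$ and $\Gamma\le\Gamma_0$, a pinned fixed point satisfies (B1) with $\kappa_*=\kappa(q_0)$ and $\Pi_*-\Pi_J[R_*]=\Pi_f>0$. The least fixed-overlap solution would then have $\kappa<\kappa(q_0)$. But that solution is the given primary glass, which has $\kappa=\kappa(q_0)$. So no fixed point is pinned.

If pinned fixed points existed along a sequence $\Gamma_n\downarrow\Gamma_0$, compactness and continuity would produce one at $\Gamma_0$. Hence there are none for $\Gamma<\Gamma_0+\varepsilon$, for some $\varepsilon>0$.

*(b)* At a pinned fixed point, $\hat R\le\kappa\,u_\lambda(\kappa\omega^2/\Gamma)$ with $\kappa=\kappa(q_0)$. Integrating the inverse function given by Eq. (22),

$$
R(0)\le\frac{\sqrt{\kappa\Gamma}}\pi\int_0^1\sqrt{\frac{(1-u)(1-\lambda u)}u}\,du\le\frac12\sqrt{\kappa\Gamma(1-\lambda/4)} .
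$$

The last step is Jensen's inequality for the weight $\sqrt{(1-u)/u}$, which has mass $\pi/2$ and mean $1/4$. Under condition (14) the right side is at most $1-q_0$. A pinned fixed point then has $R(0)=1-q_0$, so it too is a glass solution.

*(c)* Existence follows from (b) with $q_0=1/3$, for which the right side of Eq. (14) exceeds $2.56$.

Let $R_2$ be such a glass, with parameters $q$ and $\kappa$. Let $R_1\le R_2$ be the least solution at the same $q$. Put $D=R_2-R_1$ and $\bar R=(R_1+R_2)/2$, extended evenly in $\tau$. Subtract the two Dyson equations, multiply by $\hat D$ and integrate. Constant terms drop out because $D(0)=0$, leaving

$$
\int\frac{d\omega}{2\pi}\Big[\frac1{\hat R_1\hat R_2}-3J^2q\Big]\hat D^2=3J^2\int_{\mathbb R}\bar R\,D^2\,d\tau\le3J^2\kappa\sup D^2. \tag{B2}
$$

The bracket is at least $\mathcal L=(1/\kappa+\omega^2/\Gamma)^2-\lambda/\kappa^2$. Write the inverse Fourier transform of $1/\mathcal L$ as $N_0\,n(\tau)$, with $n(0)=1$. It is a convolution of two exponentials, so $n$ is positive and decreasing in $|\tau|$, and

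$$
N_0=\frac{\kappa^{3/2}\Gamma^{1/2}}{4\sqrt\lambda}\Big[(1-\sqrt\lambda)^{-1/2}-(1+\sqrt\lambda)^{-1/2}\Big].
$$

Since $D(\tau)=\int\frac{d\omega}{2\pi}\hat D\,[\cos\omega\tau-n(\tau)]$, the Cauchy–Schwarz inequality gives

$$
D(\tau)^2\le N_0\Big[\frac{1+n(2\tau)}2-n(\tau)^2\Big]\int\frac{d\omega}{2\pi}\mathcal L\hat D^2\le\frac9{16}N_0\int\frac{d\omega}{2\pi}\mathcal L\hat D^2 .
$$

With Eq. (B2), this forces $D=0$ whenever $\frac{27}{16}J^2\kappa N_0<1$. At $\lambda=\lambda_{\rm eq}$ this quantity is less than $0.212\sqrt{\kappa\Gamma}/q$. For $q\ge1/3$ we have $\kappa\le0.843/J$, so for $\Gamma\le2.5J$ it is less than $0.93$. ∎

## Appendix C: The fermionic tail in the glass

In this appendix $O(\cdot)$ may depend on the solution. Fix $b$ and let $a\to0$. Define

$$
G=A\,g(\tau)\,\tau^{-1/2},\qquad A=(4\pi V^2q^4)^{-1/4},\qquad\gamma=(Q/q)^4g^3 .
$$

We must show that $g\to1$. Equation (8) gives $g^4\le\pi$, and Eq. (9) gives $\gamma-g^3=O(1/\tau)$.

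*Upper bound.* Since $g$ is bounded, $\tilde G=O(\omega^{-1/2})$ and $\tilde\Sigma=O(\omega^{1/2})$. The Dyson equation then also gives $1/\tilde G=O(\omega^{1/2})$ for $\omega\le b$. Hence $\alpha_f=1/2+O(1/L)$.

Now $E(1/2)=1/4\pi$ and $\tau^2\Sigma G\ge g^4/4\pi$. Equations (12) and (8), with the lower bound on $w$, give

$$
\int_{1/b}^{1/a}g^4\,\frac{d\tau}\tau\le L+O(1). \tag{C1}
$$

*Lower bound.* Normalize the transforms as

$$
X=\frac{\omega^{1/2}\tilde G}{\sqrt{2\pi}\,A}=\sqrt{\frac2\pi}\int_0^\infty g\,(\omega\tau)^{1/2}\sin\omega\tau\,\frac{d\tau}\tau,
$$

$$
Y=\sqrt{2\pi}\,A\,\omega^{-1/2}\tilde\Sigma=\frac1{\sqrt{2\pi}}\int_0^\infty\gamma\,(\omega\tau)^{-1/2}\sin\omega\tau\,\frac{d\tau}\tau .
$$

Then $XY=1-\omega\tilde G$, so $X+Y\ge2\sqrt{XY}\ge2-O(\omega^{1/2})$.

Integrate this inequality with $d\omega/\omega$ over $[a,b]$. The order of integration can be exchanged, because $G$ and $\Sigma$ decrease to zero and their sine integrals converge uniformly on $[a,b]$. The result is

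$$
\int_0^\infty\Big\{g\,[M_1(b\tau)-M_1(a\tau)]+\gamma\,[M_3(b\tau)-M_3(a\tau)]\Big\}\frac{d\tau}\tau\ge2L-O(1),
$$

where $M_j(z)$ is $\int_0^zt^{-j/2}\sin t\,dt$ divided by its value at $z=\infty$. Each $M_j$ differs from the step function at $z=1$ by $O(\min(z,1/z)^{1/2})$, which is integrable against $dz/z$. Therefore

$$
\int_{1/b}^{1/a}(g+g^3)\,\frac{d\tau}\tau\ge2L-O(1). \tag{C2}
$$

*Conclusion.* Subtracting Eq. (C2) from Eq. (C1), and using $\int_{1/b}^{1/a}d\tau/\tau=L$,

$$
\int_{1/b}^\infty(g-1)(g^3-1)\,\frac{d\tau}\tau<\infty .
$$

The integrand is nonnegative. Because $g/\sqrt\tau$ decreases, any point with $|g-1|\ge\varepsilon$ adjoins an interval of fixed logarithmic length on which $|g-1|\ge\varepsilon/2$. Convergence of the integral thus forces $g\to1$. ∎

## Appendix D: Gap and existence in the paramagnet

### 1. Exponential decay

Let $q=0$ and $\kappa<\infty$. Put $z=1/\kappa+\hat\Pi(0)$ and $\hat P=1/(z+\omega^2/\Gamma)$. Then $Q=P+P*\Pi*Q$ on the real line, $P$ is a positive exponential, and $\Pi\le cQ^2$ for some constant $c$.

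The norm $\|H\|=\int_{\mathbb R}|H|\,e^{\min(s|\tau|,\ell)}d\tau$ is submultiplicative under convolution. For any $t_0>0$,

$$
1/\|P\|\ge z-s\sqrt{z/\Gamma},\qquad\|\Pi\|\le e^{st_0}\hat\Pi(0)+c\,Q(t_0)\|Q\| .
$$

Substituting in $\|Q\|\le\|P\|(1+\|\Pi\|\,\|Q\|)$ gives, uniformly in $\ell$,

$$
\|Q\|\,\big[1/\kappa-O(s)-c\,Q(t_0)\|Q\|\big]\le1 .
$$

Choose $t_0$ large and then $s>0$ small, so that $\|Q\|=2\kappa$ violates this inequality. The norm is continuous in $\ell$ and equals $\kappa$ at $\ell=0$, so it stays below $2\kappa$. Letting $\ell\to\infty$ gives $\int Q\,e^{s|\tau|}d\tau\le2\kappa$. As $Q$ is monotone, it decays exponentially. ∎

### 2. Existence

Let $\Gamma\ge2CJ$ and $\kappa_m=4C/\Gamma$. Consider CM pairs $(Q,G)$ with $Q(0)\le1$, $2\int_0^\infty Q\,d\tau\le\kappa_m$ and $G(0)\le1/2$. Define $G^+$ as in Appendix B2. Define $Q^+$ by Eq. (4) with $\Pi=\frac32J^2Q^2+V^2Q^3G^3G^+$, taking the largest $\kappa\le\kappa_m$ for which $Q^+(0)\le1$.

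The bound $Q\le\kappa_m/2\tau$ gives continuity of this map as before, so it has a fixed point. Suppose that $r=Q(0)<1$ there. Then $\kappa=\kappa_m$, and $(Q/r,G)$ is a paramagnetic solution with parameters

$$
(\Gamma/r,\ Jr^{3/2},\ Vr^2,\ \kappa_m/r).
$$

Theorem 2 would give $\Gamma\le C(J+1/\kappa_m)\le3\Gamma/4$, which is impossible. Hence $Q(0)=1$, and the fixed point is a solution. ∎
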